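\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\contr}{\mathbin{\lrcorner}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{De Rham description of obstructions to deforming submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Manetti's theorem that every obstruction to
deforming a submanifold $Z$ of a compact K\"ahler manifold is
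annihilated by the closed $(p,q)$-forms vanishing on $Z$. The proof
uses the \v{C}ech cocycle of the obstruction, the Poincar\'e lemma and
a count of dimensions. It works in any ambient manifold, provided that
$Z$ is compact and its Hodge and Betti numbers have the same sum.
\end{abstract}

\maketitle

\section*{Introduction}

The obstructions to deforming a submanifold $Z$ of a complex manifold
$X$ lie in $H^1(Z,N_{Z|X})$, and the cohomology of $X$ imposes linear
conditions on them. Bloch \cite{bloch} proved such a result for a class
of obstructions that includes the curvilinear ones, and the principle
was developed by Ran \cite{ran1,ran2} and Clemens \cite{clemens}. Our
purpose is to give an elementary proof of the version due to Manetti,
which covers all small extensions of Artin rings and forms of all types.

\begin{theorem}\label{thm.main}
Let $Z$ be a compact complex submanifold of a complex manifold $X$.
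Assume that $X$ is K\"ahler or, more generally, that
\begin{equation}\label{eq.hodge}
\sum_k\dim H^k(Z,\C)=\sum_{r,s}\dim H^s(Z,\Omega^r_Z).
\end{equation}
If $\omega$ is a closed $(p,q)$-form on $X$ with $\omega_{|Z}=0$, then
the contraction
\[ \contr\omega\colon H^1(Z,N_{Z|X})\to H^{q+1}(Z,\Omega_Z^{p-1})\]
annihilates every obstruction to the embedded deformations of $Z$ in $X$.
\end{theorem}

If $X$ is K\"ahler then so is $Z$, and \eqref{eq.hodge} follows from the
Hodge decomposition. The case of compact K\"ahler $X$ is
\cite[Thm.~0.1]{manetti}, or equivalently \cite[Thm.~9.1]{manetti}.

The proof in \cite{manetti} describes the Hilbert functor by a morphism
of differential graded Lie algebras and maps it to a second functor. The
latter is shown to be unobstructed by the $\de\debar$-lemma and the
inverse function theorem for extended deformation functors. Iacono
\cite{iacono} applies this method to holomorphic maps. The closely
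related results of \cite{clemens}, in which $X$ may also vary, rest on
transversely holomorphic trivializations and on a comparison of
Kuranishi data with the Gauss--Manin connection. Later work on the
semiregularity map uses Cartan homotopies and $L_\infty$-algebras
\cite{IM,FM} or derived geometry \cite{pridham}, and reaches singular
subvarieties, which we do not consider.

Here we work directly with the cocycle that defines the obstruction.
Given a small extension $A\to B$, a deformation of $Z$ over $B$ lifts
locally to $A$. The local liftings need not glue, but their differential
forms \emph{with coefficients in the maximal ideal of $A$} always do,
and they form a complex $C$ with a Hodge filtration $F$. By restricting
a primitive of $\omega$ to the local liftings, we see that the
contracted obstruction is exact in $C/F^p$
(Proposition~\ref{prop.exact}). A count of dimensions shows that it is
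then exact in the Dolbeault complex of $Z$ (Lemma~\ref{lem.count}).

Several ingredients are borrowed. The count adapts Deligne's length
argument for Hodge cohomology over an Artin ring
\cite[Thm.~5.5]{deligne}. Moving the holomorphic coordinates while
keeping their conjugates fixed is a device of \cite{clemens}, also used
in \cite[Sec.~5]{manetti}. The choice of a de Rham complex modulo $F^p$
as target comes from the Abel--Jacobi point of view of
\cite{IM,FM,pridham}. What we add is the use of $C$, which lets these
ideas act on one small extension at a time, with no Lie-theoretic model
of the deformation problem.

\subsection*{General notation}
Tensor products are over $\C$. We write $\sA_X=\oplus\sA_X^{r,s}$ for
the sheaf of smooth complex forms on $X$, $A_X$ for its global sections,
and $\alpha_{|Z}$ for the pull-back of a form $\alpha$ to $Z$. The
holomorphic ideal of $Z$ is $\sI$, and
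$N_{Z|X}=\mathcal{H}om_{\Oh_X}(\sI,\Oh_Z)$. Throughout, $\omega$ is as
in Theorem~\ref{thm.main}. We assume $p\ge1$, since otherwise there is
nothing to prove.

\section{Background}\label{sec.background}

This section recalls the two definitions involved in the theorem and the
relative Poincar\'e lemma.

\medskip
{\sc Obstructions.}
Fix a small extension of local Artinian $\C$-algebras with residue field
$\C$,
\[ 0\to\C\epsilon\to A\to B\to0,\qquad \m\epsilon=0,\]
where $\m$ is the maximal ideal of $A$. (A small extension with a larger
kernel reduces to this case by pushing out along the linear forms on the
kernel.) Fix also an embedded deformation of $Z$ over $B$, that is, an
ideal $\sI_B\subset\Oh_X\otimes B$ which reduces to $\sI$ and has
$B$-flat quotient.

Only a neighbourhood of $Z$ matters, so we may assume that $X$ is
covered by polydiscs $U_i$, each with coordinates $(z,w)$ in which
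$Z=\{w=0\}$. On $U_i$ the coordinates $z$ define a map
$\Oh_Z\otimes B\to(\Oh_X\otimes B)/\sI_B$. It is an isomorphism modulo
the maximal ideal, hence an isomorphism by flatness. Thus the
deformation is a graph over $Z\cap U_i$. Lifting the coefficients of its
equations from $B$ to $A$, we get a \emph{local lifting} of $\sI_B$,
\[ \sI_i=\bigl(w_k-g_k(z)\bigr)_k\subset\Oh_{U_i}\otimes A,
\qquad g_k\in\Oh(Z\cap U_i)\otimes\m .\]
For a germ $f\in\sI$ at a point of $U_i\cap U_j$, choose $f_i\in\sI_i$
and $f_j\in\sI_j$ which reduce to $f$ and have the same image in
$\sI_B$. The formula
\begin{equation}\label{eq.cocycle}
(f_i-f_j)_{|Z}=\epsilon\,v_{ij}(f)
\end{equation}
defines a \v{C}ech cocycle $\{v_{ij}\}$ with values in $N_{Z|X}$. Its
class is the \emph{obstruction} to lifting $\sI_B$ to $A$ (see e.g.\
\cite[Thm.~6.2]{hartshorne}). By a partition of unity we can write
$v_{ij}=s_i-s_j$, with $s_i$ a smooth section of $N_{Z|X}$ on
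$Z\cap U_i$. The forms $\debar s_i$ then glue to a Dolbeault
representative $\theta\in A_Z^{0,1}(N_{Z|X})$ of the obstruction.

\medskip
{\sc Contraction.}
For a smooth local section $s$ of $N_{Z|X}$, put
$s\contr\omega=(\tilde s\contr\omega)_{|Z}$, where $\tilde s$ is a
vector field of type $(1,0)$ inducing $s$. This does not depend on
$\tilde s$, because $\omega_{|Z}=0$. For a form $\phi$ of type $(0,k)$
on $Z$, put $(\phi\otimes s)\contr\omega=\phi\wedge(s\contr\omega)$.
Since $\omega$ is closed and of pure type, $\debar\omega=0$, and so
$s\contr\omega$ is $\debar$-closed when $s$ is holomorphic. By the
Leibniz rule, $\contr\omega$ commutes with $\debar$.
Theorem~\ref{thm.main} asserts that $\theta\contr\omega$ is
$\debar$-exact.

\begin{lemma}[Relative Poincar\'e lemma, cf.\ \cite{weinstein}]
\label{lem.poincare}
On a neighbourhood of $Z$ we have $\omega=d\beta$, where $\beta$ is a
smooth form all of whose coefficients vanish at the points of $Z$.
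\end{lemma}

\begin{proof}
Let $V$ be a smooth tubular neighbourhood of $Z$, and let
$\mu\colon[0,1]\times V\to V$, $\mu(t,x)=\mu_t(x)=tx$, be the scaling of
the fibres. Put $\beta=\int_0^1(\de_t\contr\mu^*\omega)\,dt$. The
homotopy formula gives $d\beta=\omega-\mu_0^*\omega$, and
$\mu_0^*\omega=0$ because $\mu_0$ factors through $Z$. If $x\in Z$, the
path $t\mapsto\mu(t,x)$ is constant, so $\beta_x=0$.
\end{proof}

\section{Differential forms on local liftings}

Let $\sK_i\subset\sA_{U_i}\otimes A$ be the ideal generated by $\sI_i$,
by the conjugate $\overline{\sI}$ of the undeformed ideal, and by the
differentials of their sections. We regard
\[ \sA_i=(\sA_{U_i}\otimes A)/\sK_i\]
as the sheaf of smooth forms on the $i$-th local lifting. It is a sheaf
of double complexes of $A$-modules, supported on $Z\cap U_i$.

\begin{lemma}\label{lem.glue}
Each $\sA_i$ is isomorphic to $\sA_{Z\cap U_i}\otimes A$. On
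$U_i\cap U_j$, the sheaves $\m\sA_i$ and $\m\sA_j$ are the same quotient
of $\sA_X\otimes\m$.
\end{lemma}

\begin{proof}
By Hadamard's lemma, the kernel $\sK$ of $\sA_X\to\sA_Z$ is generated on
$U_i$ by the functions $w_k,\overline w_k$ and their differentials. The
ideal $\sK_i$ is generated by the functions $w_k-g_k,\overline w_k$ and
their differentials. Let $L$ be the Lie derivative along the holomorphic
vector field $\sum_k g_k(z)\,\de/\de w_k$. It is a nilpotent $A$-linear
derivation of $\sA_{U_i}\otimes A$ which preserves types and commutes
with $d$. The automorphism $e^L$ sends $w_k-g_k$ to $w_k$ and fixes
$\overline w_k$, so $e^L\sK_i=\sK\otimes A$. This gives an isomorphism
of double complexes
\begin{equation}\label{eq.chart}
\sA_i\xrightarrow{\ \sim\ }\sA_{Z\cap U_i}\otimes A,\qquad
\alpha\mapsto(e^L\alpha)_{|Z}.
\end{equation}
Applying $e^L$ also shows that
$\sK_i\cap(\sA_{U_i}\otimes\m)=\m\sK_i$. Hence
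$\m\sA_i=(\sA_{U_i}\otimes\m)/\m\sK_i$.
Finally, $\sI_i$ and $\sI_j$ agree modulo $\epsilon$, and therefore so
do $\sK_i$ and $\sK_j$. As $\m\epsilon=0$, it follows that
$\m\sK_i=\m\sK_j$.
\end{proof}

The sheaves $\m\sA_i$ thus define a global quotient $\sC$ of
$\sA_X\otimes\m$. Each $\sC^{r,s}$ is a module over the smooth functions
on $X$, hence a fine sheaf. We consider the complexes, with differential
$d$,
\[ C=\Gamma(X,\sC),\qquad F^p=\bigoplus_{r\ge p}C^{r,*}\subset C.\]
Choose a chain of ideals of $A$ with one-dimensional quotients,
\[ 0=M_0\subset M_1=\C\epsilon\subset M_2\subset\dots\subset M_\ell=\m,\]
and let $\sC_a\subset\sC$ be the image of $\sA_X\otimes M_a$. The map
\eqref{eq.chart} identifies $\sC_a$ on $U_i$ with $\sA_Z\otimes M_a$.
Since $\m M_a\subset M_{a-1}$, the operator $e^L$ is the identity on
$\sA_{U_i}\otimes(M_a/M_{a-1})$. The resulting local isomorphisms
$\sC_a/\sC_{a-1}\simeq\sA_Z\otimes(M_a/M_{a-1})$ are therefore all given
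by restriction to $Z$, and they glue. The sheaves $\sC_a$ are fine, so
their spaces of global sections $C_a$ satisfy
\begin{equation}\label{eq.graded}
C_a/C_{a-1}=A_Z\otimes(M_a/M_{a-1})
\end{equation}
as double complexes. In particular $C_1=\epsilon A_Z$ is a subcomplex
of $C$.

\begin{lemma}\label{lem.count}
If \eqref{eq.hodge} holds, then the morphism of complexes
\[ \epsilon\colon(A_Z^{p-1,*},\debar)\to C/F^p\]
is injective in cohomology.
\end{lemma}

\begin{proof}
Write $h(K)$ for the total dimension of the cohomology of a complex $K$.
If $S\subset K$ is a subcomplex with $h(S)$ and $h(K/S)$ finite, the
long exact sequence gives
\[ h(K)\le h(S)+h(K/S),\]
with equality only if $H^*(S)\to H^*(K)$ is injective.

The isomorphisms \eqref{eq.chart} fix the constants. By the Poincar\'e
lemma, $\sC$ is then a fine resolution of the constant sheaf $\m$ on
$Z$, and so $H^*(C)=H^*(Z,\C)\otimes\m$.

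On the other hand, the subcomplexes $F^{r+1}+C_a^{r,*}$ form a finite
filtration of $C$. By \eqref{eq.graded}, its successive quotients are
the Dolbeault complexes $(A_Z^{r,*},\debar)$, each occurring $\ell$
times. Two consecutive terms of this filtration are $F^p$ and
$G=F^p+\epsilon A_Z^{p-1,*}$. Therefore
\begin{align*}
\ell\sum_k\dim H^k(Z,\C)=h(C)
&\le h(F^p)+h(C/F^p)\\
&\le h(F^p)+h(G/F^p)+h(C/G)\\
&\le \ell\sum_{r,s}\dim H^s(Z,\Omega_Z^r).
\end{align*}
By \eqref{eq.hodge} all three inequalities are equalities. Equality in
the second one implies that $G/F^p\to C/F^p$ is injective in cohomology.
\end{proof}

\section{Obstructions as coboundaries}

\begin{proposition}\label{prop.exact}
There exists $\gamma\in C$ such that
$d\gamma\equiv\epsilon\,(\theta\contr\omega)\pmod{F^p}$.
\end{proposition}

\begin{proof}
Take $\beta$ as in Lemma~\ref{lem.poincare}, and let $\beta_i,\omega_i$
be the images of $\beta,\omega$ in $\sA_i$. Both forms restrict to zero
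in $\sA_i/\m\sA_i=\sA_{Z\cap U_i}$. Hence $\beta_i$ and $\omega_i$ are
sections of $\sC$ on $U_i$, and $d\beta_i=\omega_i$ has type $(p,q)$. We
claim that
\begin{equation}\label{eq.jump}
\beta_j-\beta_i=\epsilon\,(v_{ij}\contr\omega)
\qquad\text{on }U_i\cap U_j.
\end{equation}
Near a point of $Z\cap U_i\cap U_j$, Hadamard's lemma gives smooth forms
$a_k,b_k$ such that $\beta=\sum_k(w_ka_k+\overline w_kb_k)$. At the
points of $Z$ we then have
$\omega=\sum_k(dw_k\wedge a_k+d\overline w_k\wedge b_k)$, and so
\[ v_{ij}\contr\omega=\sum_k v_{ij}(w_k)\,(a_k)_{|Z}.\]
Choose $f_{ik}\in\sI_i$ and $f_{jk}\in\sI_j$ which reduce to $w_k$ and
have the same image in $\sI_B$. Since $f_{ik}$ and $\overline w_k$ lie
in $\sK_i$, the section $\beta_i$ is represented by
$\sum_k(w_k-f_{ik})a_k\in\sA_X\otimes\m$, and likewise for $\beta_j$.
Thus $\beta_j-\beta_i$ is represented by $\sum_k(f_{ik}-f_{jk})a_k$, and
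\eqref{eq.jump} follows from \eqref{eq.cocycle}.

Since $v_{ij}=s_i-s_j$, formula \eqref{eq.jump} says that the sections
$\beta_i+\epsilon\,(s_i\contr\omega)$ glue to an element $\gamma\in C$.
On $U_i$ we have
\[ d\gamma=\omega_i+\epsilon\,\de(s_i\contr\omega)
+\epsilon\,(\theta\contr\omega),\]
and the first two terms on the right have type $(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Proposition~\ref{prop.exact}, $\epsilon\,(\theta\contr\omega)$ is
exact in $C/F^p$. By Lemma~\ref{lem.count}, $\theta\contr\omega$ is
$\debar$-exact on $Z$.
\end{proof}

\begin{remark}
For comparison, we check that the classical obstruction $[\theta]$ is
the class computed in \cite[Secs.~2 and 5]{manetti}. There one has
$\eta\in A_X^{0,0}(T_X)\otimes\m$ and $y\in A_X^{0,1}(T_X)\otimes\m$,
with $y$ tangent to $Z$, such that $e^{-\eta}\sI_B$ restricts to zero on
$Z$ and, as operators on functions,
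\[ e^\eta(\debar+y)e^{-\eta}=\debar+\epsilon r,
\qquad r\in A_X^{0,1}(T_X).\]
The obstruction is represented by the normal component of $r$. For
$f_i\in\sI_i$ reducing to $f\in\sI$, set
$\epsilon s_i(f)=(e^{-\eta}f_i)_{|Z}$. This defines smooth sections of
$N_{Z|X}$ with $s_i-s_j=v_{ij}$. Restricting the identity
$(\debar+y)e^{-\eta}f_i=\epsilon r(f)$ to $Z$ gives
$\debar s_i(f)=r(f)_{|Z}$, as required.
\end{remark}

\section{Applications}

The two applications given in \cite[Sec.~9]{manetti} follow by the same
arguments as there. For $X$ compact and $Z$ of dimension $n$ and
codimension $c$, Bloch's semiregularity map \cite{bloch}
\[ H^1(Z,N_{Z|X})\to H^{c+1}(X,\Omega_X^{c-1})
=H^{n-1}(X,\Omega_X^{n+1})^\vee\]
sends $[\theta]$ to the functional
$[\omega]\mapsto\int_Z\theta\contr\omega$.

\begin{corollary}[Manetti \cite{manetti}]\label{cor.semireg}
If $X$ is compact K\"ahler, the semiregularity map vanishes on every
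obstruction to the embedded deformations of $Z$.
\end{corollary}

\begin{proof}
Every class in $H^{n-1}(X,\Omega_X^{n+1})$ has a $d$-closed
representative $\omega$, and $\omega_{|Z}=0$ for reasons of type. Apply
Theorem~\ref{thm.main}.
\end{proof}

\begin{remark}
This corollary does not need the count of dimensions. For $p=n+1$ we
have $F^p=0$, so $\epsilon\,(\theta\contr\omega)$ is exact in $C$ by
Proposition~\ref{prop.exact}. In cohomology, the inclusion
$\epsilon A_Z\subset C$ is the injection
$H^*(Z,\C)\otimes\C\epsilon\to H^*(Z,\C)\otimes\m$. Hence
$\theta\contr\omega$ is $d$-exact on $Z$, and its integral vanishes.
\end{remark}

For $X$ compact K\"ahler the next statement is due to Voisin
\cite{voisin}. Results with hypotheses on $Z$ alone were obtained by
Bandiera and Manetti \cite{BM}, using differential graded Lie algebras.

\begin{corollary}
Let $Z$ be a compact Lagrangian submanifold of a holomorphic symplectic
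manifold $(X,\omega)$. If $Z$ satisfies \eqref{eq.hodge}, then its
embedded deformations are unobstructed.
\end{corollary}

\begin{proof}
The map $\contr\omega\colon N_{Z|X}\to\Omega_Z^1$ is an isomorphism of
bundles, so the contraction in Theorem~\ref{thm.main} is injective.
\end{proof}

\end{document}
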